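\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\def\H{\mathcal H}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\P{\mathcal P}
\def\FF{\mathbf F}
\def\D{\mathsf D}
\def\e{\varepsilon}
\def\Id{\mathrm{Id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\diag}{diag}
\newcommand\res{\mathop{\hbox{\vrule height 7pt width .3pt depth 0pt \vrule height .3pt width 5pt depth 0pt}}\nolimits}
\def\weak{\stackrel{*}{\rightharpoonup}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Minimizers of parametric elliptic functionals]{A short existence proof for minimizers of parametric elliptic functionals}
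\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of De Philippis, De Rosa and Ghiraldin on limits of minimizing sequences for the anisotropic Plateau problem, in every dimension and codimension. The competitors are built by applying a monotone function to each coordinate separately. The argument uses neither the Federer--Fleming deformation theorem nor the rectifiability theorems of Allard, Preiss and Besicovitch--Federer.
\end{abstract}

\maketitle

\section{Introduction and Main Result}

This note gives an elementary proof of the main theorem of De Philippis, De Rosa and Ghiraldin \cite{DDG}, a compactness principle for sets that minimize an anisotropic energy.

The theorem belongs to the approach to Plateau's problem begun in \cite{DGM} and continued in \cite{DDGarea,DLDRG}. One views a minimizing sequence of sets as a sequence of Radon measures, and has to show that the weak limit is a rectifiable set with multiplicity one. In \cite{DDG} this rests on two substantial results. The first is the deformation theorem for closed sets \cite{FF,DS}, adapted in \cite{DDGarea} to limits of diffeomorphisms. It gives the lower density bound and is applied again to compute the multiplicity. The second is the anisotropic version of Allard's rectifiability theorem \cite{DDGrect}, whose proof uses a strong constancy lemma and a criterion of Preiss; see the account in \cite{DR}.

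There are other routes to existence. Fang and Kolasi\'nski \cite{FK}, following Almgren \cite{Alm}, combine a smooth deformation theorem with the Besicovitch--Federer projection theorem. In their setting De Rosa and Kolasi\'nski \cite[Theorem 6.7]{DRK} prove existence under the atomic condition alone. Labourie \cite{Lab} uses Federer--Fleming projections to prove a limit theorem for quasiminimizing sequences with sliding boundaries; see also Harrison and Pugh \cite{HP}. These works cover situations that are not considered here.

Our proof needs none of these tools. Apart from small variations of the identity, all the deformations come from the formula
\[
\Phi(x)=x+\chi(x)\big(g(x)-x\big),\qquad g(x)=\big(g_1(x_1),\dots,g_n(x_n)\big),
\]
where the $g_i$ are nondecreasing and $\chi$ is a cutoff. A determinant computation shows that $\Phi$ is a limit of diffeomorphisms. If the $g_i$ are step functions with independent random jump points, then $\Phi$ pushes most of a given set into the skeleton of a grid, and its mean Jacobian is bounded however steep the steps are. This gives two-sided density bounds. The same maps show that at almost every point the limit measure blows up to a single plane of multiplicity one, and rectifiability follows.

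\bigskip

We now fix the setting, which is that of \cite{DDG}. Let $1\le d\le n$, let $G$ be the Grassmannian of unoriented $d$-planes in $\R^n$, and let $B_{x,r}$ be the open ball with center $x$ and radius $r$. A set is $d$-rectifiable if $\H^d$-almost all of it lies in countably many $d$-dimensional $C^1$ submanifolds. Its approximate tangent plane at $x$ is written $T_K(x)$. The integrand is a function $F\in C^1(\R^n\times G)$ with
\begin{equation}\label{bounds}
0<\lambda\le F\le\Lambda<\infty,
\end{equation}
and the energy of a $d$-rectifiable set $K$ is
\[
\FF(K):=\int_K F(x,T_K(x))\,d\H^d(x).
\]

A varifold in an open set $U$ is a Radon measure $V$ on $U\times G$, and $\|V\|$ is its projection on $U$. The varifold of a rectifiable set $K$ is $\H^d\res K\otimes\delta_{T_K}$. The first variation of $V$ along $X\in C^1_c(U,\R^n)$ is
\[
\delta_FV(X):=\int\Big[\langle d_xF(x,S),X(x)\rangle+B_F(x,S):DX(x)\Big]\,dV(x,S).
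\]
Here $A:M=\operatorname{tr}(A^*M)$, and the matrix $B_F(x,S)$ is determined by
\[
B_F(x,S):M=\frac{d}{dt}\Big|_{t=0}F\big(x,(\Id+tM)S\big)\,J_S(\Id+tM),
\]
where $J_S$ is the Jacobian of the restriction to $S$. The right side depends only on $M|_S$, so
\begin{equation}\label{kernel}
S^\perp\subset\ker B_F(x,S).
\end{equation}
We call $V$ \emph{$F$-stationary} in $U$ if $\delta_FV=0$.

Let $H\subset\R^n$ be closed, and let $\P(H)$ be a family of relatively closed $d$-rectifiable subsets of $\R^n\setminus H$. The Plateau problem for this family is
\begin{equation}\label{plateau}
m_0:=\inf\{\FF(K):K\in\P(H)\},
\end{equation}
and $\{K_j\}\subset\P(H)$ is a \emph{minimizing sequence} if $\FF(K_j)\downarrow m_0$. The hypotheses on $\P(H)$ and on $F$ are the following.

\begin{definition}[Lipschitz deformations]
Let $\mathfrak D(x,r)$ consist of the diffeomorphisms of $\R^n$ that are joined to the identity by a smooth isotopy fixing every point outside $B_{x,r}$. Let $\D(x,r)$ consist of the uniform limits of sequences in $\mathfrak D(x,r)$ with bounded Lipschitz constants. Both classes are closed under composition.
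\end{definition}

\begin{definition}[Good class]\label{d:good}
The family $\P(H)$ is a \emph{good class} if, for all $K\in\P(H)$, all $x\in K$ and almost all $r\in(0,\dist(x,H))$, every $\varphi\in\D(x,r)$ satisfies
\[
\inf\big\{\FF(K'):K'\in\P(H),\ K'\setminus\overline{B_{x,r}}=K\setminus\overline{B_{x,r}}\big\}\le\FF(\varphi(K)).
\]
\end{definition}

\begin{definition}[Atomic condition, \cite{DDGrect}]
The integrand $F$ satisfies $(AC)$ if, for every $x$ and every probability measure $\nu$ on $G$, the matrix $A_x(\nu):=\int_GB_F(x,S)\,d\nu(S)$ has kernel of dimension at most $n-d$, with equality only if $\nu$ is a Dirac mass.
\end{definition}

The main theorem of \cite{DDG} is contained in the following statement.

\begin{theorem}\label{main}
Let $F\in C^1(\R^n\times G)$ satisfy \eqref{bounds} and $(AC)$. Let $H\subset\R^n$ be closed, let $\P(H)$ be a good class with $m_0<\infty$, and let $\{K_j\}$ be a minimizing sequence. Then, along a subsequence,
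\[
\mu_j:=F(\cdot,T_{K_j})\,\H^d\res K_j\ \weak\ \mu=F(\cdot,T_K)\,\H^d\res K\qquad\text{in }\R^n\setminus H,
\]
where $K=\spt\mu\setminus H$ is $d$-rectifiable. The varifold of $K$ is $F$-stationary in $\R^n\setminus H$. Moreover $\FF(K)\le\liminf_j\FF(K_j)$, so $K$ solves \eqref{plateau} if it belongs to $\P(H)$.
\end{theorem}

\begin{remark}
The statement in \cite{DDG} also assumes an ellipticity condition of Almgren type. It is shown in \cite{DRK} that $(AC)$ implies Almgren's ellipticity. We use neither ellipticity nor this implication. Whether $K\in\P(H)$ is a separate question, which depends on the class; for Reifenberg's problem see \cite[Section 3]{DDG}.
\end{remark}

\begin{remark}
Several ideas below are borrowed, although all are proved in full. Step~1 follows \cite{DDG}, and Step~3 is the blow-up argument of \cite{DDGrect}. The iteration for the lower density bound follows \cite{DS,DDGarea}, and the one for the upper bound is that of \cite{GG}. Flattening a set and then enlarging a hole, as in Step~4, is the scheme of \cite{DDGarea,DDG}. Averaging over the position of a grid goes back to \cite{FF}, see also \cite{White}, and randomized rounding is familiar from combinatorial optimization \cite{RT}. What appears to be new is the use of coordinatewise maps in place of successive radial projections, together with the order of the proof: the multiplicity is computed first, on blow-ups, and rectifiability is deduced from it.
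\end{remark}

\section{Proof of Theorem \ref{main}}

We write $U:=\R^n\setminus H$ and $\e_j:=\FF(K_j)-m_0\to0$, and we may assume that every $\e_j$ is finite. A ball $B_{y,\rho}$ is \emph{admissible} if $3\rho<\dist(y,H)$. The closed cube with center $x$ and side $l$ is $Q_{x,l}$. A \emph{box} is a product $R$ of $n$ compact intervals, and $R^h$ is the box obtained by extending each of them by $h$ at both ends. The positive constants $c,C$ depend only on $n,\lambda,\Lambda$ and may change from line to line; $C_h$ may also depend on $h$.

We begin with three lemmas. The first is the only place where Definition~\ref{d:good} is used.

\begin{lemma}\label{l:compare}
Let $B_{y,\rho}$ be admissible, and let $\varphi\in\D(y,\rho)$ be the identity outside a compact set $W\subset U$. Then
\[
\FF(K_j\cap W)\le\FF(\varphi(K_j\cap W))+\e_j.
\]
\end{lemma}

\begin{proof}
If $K_j$ misses $B_{y,\rho}$, then $\varphi$ fixes $K_j$. Otherwise take $x\in K_j\cap B_{y,\rho}$. Then $\dist(x,H)>2\rho$ and $\varphi\in\D(x,r)$ for all $r\ge2\rho$. By Definition~\ref{d:good},
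\[
\FF(K_j)-\e_j=m_0\le\FF(\varphi(K_j))\le\FF(K_j\setminus W)+\FF(\varphi(K_j\cap W)).\qedhere
\]
\end{proof}

\begin{lemma}[Coordinatewise maps]\label{l:maps}
Let $R=I_1\times\dots\times I_n$ be a box and let $h>0$. For each $i$, let $g_i:\R\to\R$ be smooth, nondecreasing and equal to the identity outside $I_i$. Choose a smooth $\eta_i:\R\to[0,1]$ that equals $1$ on $I_i$, vanishes at distance at least $h$ from $I_i$, and has $|\eta_i'|\le2/h$. Set
\[
g(x):=(g_1(x_1),\dots,g_n(x_n)),\qquad\chi(x):=\prod_i\eta_i(x_i),\qquad\Phi:=\Id+\chi\,(g-\Id).
\]
Then:
\begin{itemize}
\item[(i)] $\Phi=g$ on $R$, $\Phi=\Id$ outside $R^h$, $\Phi(R^h)\subset R^h$, and $\Phi$ does not change $x_i$ if $x_i\notin I_i$;
\item[(ii)] $|\partial_i\Phi(x)|\le1+g_i'(x_i)+2h^{-1}\|g-\Id\|_\infty$;
\item[(iii)] $\Phi\in\D(y,\rho)$ whenever $R^h\subset B_{y,\rho}$.
\end{itemize}
We call $\Phi$ the map associated with $g$, $R$ and $h$.
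\end{lemma}

\begin{proof}
Part (i) holds because $g_i(I_i)\subset I_i$. Put $v:=g-\Id$ and $\Phi^t:=\Id+t\chi v$ for $t\in[0,1]$. Then
\[
D\Phi^t=\diag(\Delta_1,\dots,\Delta_n)+t\,v\otimes\nabla\chi,\qquad\Delta_i:=1-t\chi+t\chi g_i',
\]
which gives (ii). For each $i$ we have $v_i\,\partial_i\chi\equiv0$, since $v_i=0$ when $x_i\notin I_i$ and $\partial_i\chi=0$ when $x_i\in I_i$. For $t<1$ all the $\Delta_i$ are positive, and so
\[
\det D\Phi^t=\Big(1+t\sum_i\frac{v_i\,\partial_i\chi}{\Delta_i}\Big)\prod_i\Delta_i=\prod_i\Delta_i>0.
\]
A proper local diffeomorphism of $\R^n$ is a covering map, hence a diffeomorphism. Thus $\Phi^t\in\mathfrak D(y,\rho)$ for $t<1$, with isotopy $s\mapsto\Phi^{st}$. Since $\Phi^t\to\Phi$ in $C^1$ as $t\uparrow1$, (iii) follows.
\end{proof}

We shall mostly take the $g_i$ to be smoothed step functions. Fix an integer $N\ge1$, a number $\delta\in(0,1/2)$, and an even smooth probability density $\xi_\delta$ supported in $(-\delta,\delta)$. For $\alpha\in[0,1)$ define
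\[
\Gamma_\alpha(t):=\begin{cases}\lfloor t+\alpha\rfloor&\text{if }0\le t\le N,\\ t&\text{otherwise,}\end{cases}\qquad\gamma_\alpha:=\xi_\delta*\Gamma_\alpha.
\]
The function $\gamma_\alpha$ is smooth and nondecreasing. It differs from the identity by at most $1$, and agrees with it outside $[-\delta,N+\delta]$. Since $\int_0^1\Gamma_\alpha(t)\,d\alpha=t$, the same identity holds for $\gamma_\alpha$, and hence
\begin{equation}\label{mean}
\int_0^1\gamma_\alpha'(t)\,d\alpha=1\qquad\text{for all }t.
\end{equation}

Let $m\in\{d,n\}$ and $a\in[0,1)^m$. Take $g_i=\gamma_{a_i}$ for $i\le m$ and $g_i=\Id$ for $i>m$. The \emph{rounding map} $\Phi_a$ is the map associated with this $g$, a box whose first $m$ intervals contain $[-\delta,N+\delta]$, and some $h>0$. A coordinate $y_i$ of a point $y$ is \emph{exceptional} if $i\le m$ and $\dist(y_i+a_i,\Z)<\delta$. Finally, set
\[
w_a(y):=\sum_{I}\prod_{i\in I}\big(1+g_i'(y_i)\big),
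\]
where $I$ runs over the subsets of $\{1,\dots,n\}$ with $d$ elements.

\begin{lemma}[Rounding]\label{l:round}
The following hold, with constants independent of $N$ and $\delta$.
\begin{itemize}
\item[(a)] $\H^d(\Phi_a(Z))\le C_h\int_Zw_a\,d\H^d$ for every $d$-rectifiable set $Z$.
\item[(b)] For every $y$ we have $\int w_a(y)\,da\le C$. The integral over those $a$ for which $y$ has more than $d$ exceptional coordinates is at most $C\delta$.
\item[(c)] If $i\le m$ and $y_i$ is not exceptional, then $g_i(y_i)$ is an integer or lies outside $[0,N]$.
\item[(d)] Let $Z$ be compact. The set of $a$ for which some point of $Z$ has at least $d$ exceptional coordinates has measure at most $\binom md\H^d(Z)+o(1)$ as $\delta\downarrow0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The Jacobian of $\Phi_a$ on any $d$-plane is at most $\sum_I\prod_{i\in I}|\partial_i\Phi_a|$. This is at most $C_hw_a$ by Lemma~\ref{l:maps}(ii), and the area formula applies.

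(b) By \eqref{mean} and Fubini's theorem, each product in $w_a(y)$ has integral $2^d$. If $y$ has more than $d$ exceptional coordinates, then for each $I$ one of them, say $y_i$, has $i\notin I$. The condition that $y_i$ be exceptional restricts $a_i$ to a set of length $2\delta$, and the product over $I$ does not depend on $a_i$. Summing over $I$ and $i$ gives the bound $C\delta$.

(c) The function $\lfloor\cdot+a_i\rfloor$ is constant on $(y_i-\delta,y_i+\delta)$. If this interval lies in $[0,N]$, then $g_i(y_i)$ is that constant. Otherwise either $\Gamma_{a_i}\le0$ or $\Gamma_{a_i}\ge N$ on the whole interval, and $g_i(y_i)$ satisfies the same inequality.

(d) For $I\subset\{1,\dots,m\}$ with $d$ elements, let $Z_I$ be the image of $Z$ in the torus $\R^d/\Z^d$ under $y\mapsto(-y_i)_{i\in I}$. It is compact and has measure at most $\H^d(Z)$. If a point $y\in Z$ has $y_i$ exceptional for all $i\in I$, then $(a_i)_{i\in I}$ lies in the $\delta$-neighborhood of $Z_I$ for the maximum norm. As $\delta\downarrow0$, the measure of this neighborhood decreases to that of $Z_I$. Now sum over $I$.
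\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The varifolds $V^j$ of the sets $K_j$ have bounded mass by \eqref{bounds}. After passing to a subsequence, they converge to a varifold $V$ in $U$. Let $K\subset U$ be the support of $\|V\|$. We shall show that $K$ is rectifiable and that $V$ is its varifold.

\medskip
\noindent{\em Step 1: stationarity.}
Let $X$ be a smooth vector field with compact support in an admissible ball $B_{y,\rho}$. For small $|t|$, the map $\varphi_t:=\Id+tX$ belongs to $\mathfrak D(y,\rho)$. Lemma~\ref{l:compare} and the area formula give
\[
\int\Big[F\big(\varphi_t(x),D\varphi_t(x)S\big)\,J_S(D\varphi_t(x))-F(x,S)\Big]\,dV^j(x,S)\ge-\e_j.
\]
The integrand is continuous with compact support in $U\times G$, so its integral against $V$ is nonnegative. That integral vanishes at $t=0$, and differentiating there gives $\delta_FV(X)=0$. By a partition of unity and approximation, $V$ is $F$-stationary in $U$.

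\medskip
\noindent{\em Step 2: density bounds.}
We prove that
\begin{equation}\label{ahlfors}
c\,r^d\le\|V\|(B_{x,r})\le C\,r^d\qquad\text{for }x\in K\text{ and }0<r<c\dist(x,H).
\end{equation}
Let $B_{x,\sqrt n\,l}$ be admissible, and put $f(t):=\|V\|(Q_{x,t})$ and $f_j(t):=\H^d(K_j\cap Q_{x,t})$. Fix $0<s<t\le l$. We claim that for each $j$ there is $\varphi\in\D(x,\sqrt n\,l)$, equal to the identity outside $Q_{x,t}$, such that
\begin{equation}\label{deform}
\H^d(\varphi(K_j\cap Q_{x,t}))\le C\big(f_j(t)-f_j(s)\big)+C\,t^n(t-s)^{d-n},
\end{equation}
and that the last term can be omitted if $f_j(t)\le c_0(t-s)^d$, where $c_0:=\big(4\cdot7^d\binom nd\big)^{-1}$.

The claim is invariant under dilations and translations. So we may assume that $t-s=7$ and $x=(N/2,\dots,N/2)$, where $N:=\lceil s\rceil+2<t$. Then
\[
Q_{x,s}\subset[1,N-1]^n,\qquad[-2,N+2]^n\subset Q_{x,t}.
\]
Let $\Phi_a$ be the rounding map with $m=n$, box $[-1,N+1]^n$ and $h=1$. Put
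\[
Y:=K_j\cap Q_{x,s},\qquad Z:=K_j\cap(Q_{x,t}\setminus Q_{x,s}).
\]
We have $\Phi_a(Y)\subset[0,N]^n$, so by Lemma~\ref{l:round}(c) every nonexceptional coordinate of a point of $Y$ is sent to an integer. Let $Y_a$ be the set of points of $Y$ with more than $d$ exceptional coordinates. Then $\Phi_a(Y\setminus Y_a)$ lies in the $d$-skeleton of the unit grid in $[0,N]^n$, which has measure at most $Ct^n$. By Lemma~\ref{l:round}(a),
\[
\H^d(\Phi_a(Y\cup Z))\le Ct^n+C\int_{Y_a}w_a\,d\H^d+C\int_Zw_a\,d\H^d.
\]
By Lemma~\ref{l:round}(b), the mean over $a$ of the right side is at most $Ct^n+C\delta\H^d(Y)+C\H^d(Z)$. Taking $\delta$ small and then a suitable $a$, we get \eqref{deform}.

If $f_j(t)\le c_0(t-s)^d$, then $\binom nd\H^d(Y)\le1/4$. By Lemma~\ref{l:round}(d), for small $\delta$ there is a set of parameters $a$, of measure at least $1/2$, for which every point of $Y$ has fewer than $d$ exceptional coordinates. For these $a$ the set $\Phi_a(Y)$ lies in the $(d-1)$-skeleton and is $\H^d$-null. By Lemma~\ref{l:round}(b), one of them satisfies $\int_Zw_a\,d\H^d\le C\H^d(Z)$. This proves the claim.

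Combining \eqref{deform} with Lemma~\ref{l:compare} and \eqref{bounds}, we find $C_1=C_1(n,\lambda,\Lambda)>1$ with
\[
f_j(t)\le C_1\big(f_j(t)-f_j(s)+t^n(t-s)^{d-n}+\e_j\big).
\]
With $\kappa:=1-1/C_1$, this reads $f_j(s)\le\kappa f_j(t)+t^n(t-s)^{d-n}+\e_j$, and again the middle term is absent if $f_j(t)\le c_0(t-s)^d$. Apply this with $s'\in(s,t)$ in place of $s$. We have $f(s)\le\liminf_jf_j(s')$ and $\limsup_jf_j(t)\le f(t)$. Letting $j\to\infty$ and then $s'\downarrow s$, we obtain
\begin{align}
f(s)&\le\kappa f(t)+t^n(t-s)^{d-n},\label{upper}\\
f(s)&\le\kappa f(t)\qquad\text{if }f(t)<c_0(t-s)^d.\label{lower}
\end{align}

Put $q:=\kappa^{1/n}$. Iterating \eqref{upper} along the sides $s_k:=l(1-q^k/2)$, which increase from $l/2$ to $l$, gives
\[
f(l/2)\le Cl^d\sum_{k\ge0}\kappa^kq^{k(d-n)}=Cl^d\sum_{k\ge0}q^{kd}\le Cl^d.
\]
Next let $t_k:=l(1+q^k)/2$, which decrease from $l$ to $l/2$, and suppose that $f(l)<c_0(t_0-t_1)^d$. Since $\kappa\le q^d$, induction using \eqref{lower} gives
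\[
f(t_k)\le\kappa^kf(l)<c_0(t_k-t_{k+1})^d\qquad\text{for all }k.
\]
Hence $f(l/2)=0$ and $x\notin K$. Thus $f(l)\ge c\,l^d$ if $x\in K$, and \eqref{ahlfors} follows.

\medskip
\noindent{\em Step 3: blow-ups are invariant along a $d$-plane.}
Disintegrate $V=\|V\|\otimes\nu_y$, where the $\nu_y$ are probability measures on $G$. Let $K^*$ be the set of points of $K$ that are $\|V\|$-Lebesgue points of $y\mapsto\int\psi\,d\nu_y$ for every $\psi$ in a fixed countable dense subset of $C(G)$. Then $\|V\|(K\setminus K^*)=0$. Fix $x\in K^*$ and define $V_{x,r}$ by
\[
\int\phi\,dV_{x,r}:=r^{-d}\int\phi\Big(\frac{y-x}r,S\Big)\,dV(y,S).
\]
By \eqref{ahlfors}, every sequence $V_{x,r_k}$ with $r_k\downarrow0$ has a convergent subsequence. Let $\Tan(x)$ be the set of all such limits. Testing with products $\zeta(y)\psi(S)$ and using the Lebesgue point property, we see that every element of $\Tan(x)$ has the form $\sigma\otimes\nu_x$. Again by \eqref{ahlfors},
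\begin{equation}\label{sigma}
c\rho^d\le\sigma(B_{0,\rho})\le C\rho^d\qquad\text{for all }\rho>0.
\end{equation}

Let $X\in C^1_c(\R^n,\R^n)$. Testing $\delta_FV=0$ with $r^{1-d}X((\cdot-x)/r)$ gives, for small $r$,
\[
\int\Big[r\,\langle d_xF(x+ry,S),X(y)\rangle+B_F(x+ry,S):DX(y)\Big]\,dV_{x,r}(y,S)=0.
\]
In the limit, $\int A:DX\,d\sigma=0$, where $A:=A_x(\nu_x)$. Taking $X=\zeta v$ with $v\in\R^n$, we find that the derivative of $\sigma$ in the direction $A^*v$ vanishes. So $\sigma$ is invariant under translations in $L:=(\ker A)^\perp$. Writing $d':=\dim L$, we have $\sigma=(\H^{d'}\res L)\times\tau$ for a Radon measure $\tau$ on $L^\perp$.

In particular $\sigma(B_{0,\rho})=O(\rho^{d'})$ as $\rho\downarrow0$, and \eqref{sigma} forces $d'\le d$. By $(AC)$, it follows that $d'=d$ and that $\nu_x=\delta_T$ for some $T=T_x\in G$. By \eqref{kernel}, $L=T$. Hence every element of $\Tan(x)$ has the form
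\begin{equation}\label{form}
\big((\H^d\res T)\times\tau\big)\otimes\delta_T.
\end{equation}
The upper bound in \eqref{sigma}, with $\rho\to\infty$, shows that $\tau$ is finite.

\medskip
\noindent{\em Step 4: a flat blow-up has multiplicity one.}
Let $x$ and $T$ be as in Step 3, and suppose that $\theta\,\H^d\res T\otimes\delta_T\in\Tan(x)$ for a constant $\theta$. Then $\theta>0$ by \eqref{sigma}. We prove that $\theta=1$.

By a diagonal argument there are $r_k\downarrow0$ and $j_k\to\infty$ such that $r_k^{-d}\e_{j_k}\to0$ and the varifolds of $E_k:=(K_{j_k}-x)/r_k$ converge to $\theta\,\H^d\res T\otimes\delta_T$. Let $\FF_k$ be the energy with integrand $F(x+r_ky,S)$, which tends to $F(x,S)$ locally uniformly. Choose coordinates in which $T=\R^d\times\{0\}$. Let $\pi$ be the orthogonal projection onto $T$, let $P:=[0,1]^d\times\{0\}$, and fix $h\in(0,1/2)$.

Fix a smooth nondecreasing function $u$ that vanishes on $[-2,2]$ and is the identity outside $[-3,3]$. Take $g_i=\Id$ for $i\le d$ and $g_i=hu(\cdot/h)$ for $i>d$, and let $\Psi$ be the map associated with $g$, $P^{3h}$ and $h$. By Lemma~\ref{l:maps},
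\[
\Psi=\pi\ \text{ on }P^{2h},\qquad\Psi=\Id\ \text{ outside }P^{4h},\qquad\Lip\Psi\le C.
\]
For each $k$, let $\Phi^{(k)}$ be any map of Lemma~\ref{l:maps} with box $P^h$ and the same $h$. It maps $P^{2h}$ into itself and is the identity elsewhere. For large $k$, the rescaled Lemma~\ref{l:compare} applies to $\Psi\circ\Phi^{(k)}$ with $W=P^{4h}$, and gives
\[
\FF_k(E_k\cap P^{4h})\le\FF_k\big(\pi\Phi^{(k)}(E_k\cap P^{2h})\big)+C\H^d\big(E_k\cap(P^{4h}\setminus P^{2h})\big)+r_k^{-d}\e_{j_k}.
\]
The left side tends to $\theta F(x,T)(1+8h)^d$. The second term on the right has limit at most $C\theta h$. The set in the first term lies in $T\cap P^{2h}$, where the integrand tends uniformly to $F(x,T)$. Dividing by $F(x,T)$, we obtain
\begin{equation}\label{flat}
\theta\le\liminf_k\H^d\big(\pi\Phi^{(k)}(E_k\cap P^{2h})\big)+C\theta h.
\end{equation}
The choice $\Phi^{(k)}=\Id$ gives $\theta\le(1+4h)^d+C\theta h$. Letting $h\downarrow0$, we get $\theta\le1$.

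Suppose that $\theta<1$. Take $h$ small enough that $\theta(1+2h)^d<1-p$ for some $p>0$. Then $\H^d(E_k\cap P^h)<1-p$ for large $k$. Let $\Phi_a$ be the rounding map with $m=d$, $N=1$, box $P^h$, the same $h$, and $\delta=\delta_k<h$. By Lemma~\ref{l:round}(d), if $\delta_k$ is small enough there is a set $\mathcal A_k$ of parameters, of measure at least $p$, for which every point of $E_k\cap P^h$ has a nonexceptional coordinate among the first $d$. Put
\[
Z_k:=\big\{y\in E_k\cap P^{2h}:|y_i|>h\text{ for some }i>d\big\}.
\]
These sets lie in a fixed compact set disjoint from $T$, so $\H^d(Z_k)\to0$.

Let $a\in\mathcal A_k$ and $y\in(E_k\cap P^{2h})\setminus Z_k$. If $y\in P^h$, then by Lemma~\ref{l:round}(c) one of the first $d$ coordinates of $\Phi_a(y)$ lies outside $(0,1)$. If $y\notin P^h$, then $y_i\notin[-h,1+h]$ for some $i\le d$, and $\Phi_a$ does not change this coordinate. In both cases $\pi\Phi_a(y)$ lies in $T\cap P^{2h}$ but not in the open unit cube of $T$. By Lemma~\ref{l:round}(a),
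\[
\H^d\big(\pi\Phi_a(E_k\cap P^{2h})\big)\le(1+4h)^d-1+C_h\int_{Z_k}w_a\,d\H^d.
\]
By Lemma~\ref{l:round}(b), there is $a\in\mathcal A_k$ for which the last integral is at most $Cp^{-1}\H^d(Z_k)$, which tends to $0$. Using this $\Phi_a$ as $\Phi^{(k)}$ in \eqref{flat}, we get $\theta\le Ch$. This holds for all small $h$, contradicting $\theta>0$. Hence $\theta=1$.

\medskip
\noindent{\em Step 5: rectifiability and conclusion.}
Let $x\in K^*$. The set $\Tan(x)$ is invariant under rescaling about the origin, and by a diagonal argument it is closed under weak$^*$ limits. Rescaling an element \eqref{form} by $\rho$ replaces $\tau$ with $\tau(\rho\,\cdot)$. By dominated convergence, these measures tend to $\tau(\{0\})\delta_0$ as $\rho\downarrow0$ and to $\tau(T^\perp)\delta_0$ as $\rho\to\infty$. Step 4 applies to both limits, so $\tau(\{0\})=\tau(T^\perp)=1$, that is, $\tau=\delta_0$. Therefore $\Tan(x)$ has only one element, and
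\begin{equation}\label{unique}
V_{x,r}\weak\H^d\res T_x\otimes\delta_{T_x}\qquad\text{as }r\downarrow0.
\end{equation}

It follows that $\dist(y-x,T_x)=o(|y-x|)$ as $y\to x$ in $K$. Indeed, suppose that $y_k\in K$, $r_k:=|y_k-x|\to0$ and $\dist(y_k-x,T_x)\ge2\beta r_k>0$. The lower bound in \eqref{ahlfors} for the balls $B_{y_k,\beta r_k}$ shows that $\|V_{x,r_k}\|$ gives mass at least $c\beta^d$ to a fixed compact set disjoint from $T_x$. This contradicts \eqref{unique}.

For $S$ in a countable dense subset of $G$ and $k\in\N$, let $K_{S,k}$ be the set of $x\in K^*$ such that
\[
\dist(y-x,S)\le\dist(y-x,S^\perp)\qquad\text{for all }y\in K\cap B_{x,1/k}.
\]
These sets cover $K^*$, and every subset of $K_{S,k}$ of diameter less than $1/k$ lies on a Lipschitz graph over $S$. Thus $K^*$ is $d$-rectifiable.

By \eqref{ahlfors} and the density comparison theorem \cite[Theorem 3.2]{Simon}, we have $c\,\H^d\res K\le\|V\|\le C\,\H^d\res K$. Hence $\H^d(K\setminus K^*)=0$, the set $K$ is $d$-rectifiable, and $\|V\|=\vartheta\,\H^d\res K$ for a positive Borel function $\vartheta$. At almost every $x\in K$, the blow-ups of such a measure converge to $\vartheta(x)\,\H^d\res T_K(x)$ \cite[Theorem 11.6]{Simon}. Comparing with \eqref{unique}, we find $\vartheta(x)=1$ and $T_x=T_K(x)$. Since $\nu_x=\delta_{T_x}$, we conclude that
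\[
V=\H^d\res K\otimes\delta_{T_K}.
\]
This varifold is $F$-stationary by Step 1. Testing $V^j\weak V$ with $\zeta(x)F(x,S)$, for $\zeta\in C_c(U)$, gives $\mu_j\weak\mu:=F(\cdot,T_K)\,\H^d\res K$. By \eqref{bounds}, the support of $\mu$ in $U$ is $K$. Finally,
\[
\FF(K)=\mu(U)\le\liminf_j\mu_j(U)=\liminf_j\FF(K_j)=m_0,
\]
so $K$ is a minimizer whenever $K\in\P(H)$.
\end{proof}

\end{document}
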